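\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\puso}{\mathrm{puso}}
\newcommand{\wick}{\mathrm{wick}}
\newcommand{\Pf}{\mathrm{Pf}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Counting Pseudo Unique Sink Orientations\\ via Wick Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A cube orientation is a pseudo unique sink orientation (PUSO) if the
  whole cube is the only face without a unique sink. Bosshard and
  G\"artner~\cite{BG} proved that the $n$-cube has at least
  $2^{\Omega(2^{n-\log n})}$ and at most $2^{2^{n-1}}$ PUSOs, and
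  fewer than $1.777128^{2^{n-1}}$ if $n\geq 6$. We give a simpler
  proof. By a short argument, there are exactly as many PUSOs as
  \emph{Wick functions}, which are certain assignments of signs to the
  even subsets of an $n$-element set. The first upper bound is then
  immediate, and the lower bound takes one paragraph. The last bound
  previously rested on a computer enumeration of 44 million
  orientations; we obtain it by hand.
\end{abstract}

\section{Introduction}

\paragraph{Unique sink orientations.}
In a unique sink orientation (USO) of the $n$-cube, each face has
exactly one sink. Stickney and Watson~\cite{StiWat} found these
orientations in their study of linear complementarity problems, and
Szab\'o and Welzl~\cite{SW} developed their combinatorial theory.
Matou\v{s}ek~\cite{Mat} showed that there are $n^{\Theta(2^n)}$ of
them.

\paragraph{Pseudo unique sink orientations.}
The minimal orientations that fail to be USOs are the PUSOs of
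Bosshard and G\"artner~\cite{BG}. Their main result is that the number
of PUSOs is doubly exponential, yet far below the number of USOs; the
precise statement is Theorem~\ref{thm:count} below. PUSOs have since
been used as a tool~\cite{GGL}, but we are not aware of another proof
of this result.

The original proof passes from PUSOs to their facets (border USOs),
and from these to their duals (odd USOs). It characterizes both
classes, and characterizes odd USOs a second time in terms of caps.
For the lower bound, it shows that the Klee-Minty cube is an odd USO
and remains one when the edges at suitable vertices are reversed. The
constant $1.777128$ requires a computer count of the $44{,}075{,}264$
odd USOs of the $5$-cube.

\paragraph{Wick functions.}
We need neither these classes of USOs nor a computer. Instead, we
encode a PUSO by one sign for each even subset of the coordinates. The
sign assignments that occur are known from matroid theory: they are
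the oriented even $\Delta$-matroids of Wenzel~\cite{Wenzel} (see also
Booth~\cite{Booth}) in which every even set is a basis. Following Jin
and Kim~\cite{JK}, we call them Wick functions. We only use their
definition.

The correspondence with Wick functions and the estimate in dimension
six are the contributions of this paper. Three ideas are retained
from~\cite{BG}: the description of PUSO outmaps, the use of a Hamming
code for the lower bound, and the halving of the cube for the upper
bound. We include all proofs. Our only external inputs are the
Szab\'o--Welzl characterization of USOs and, in
Section~\ref{sec:six}, textbook properties of Pfaffians.

\paragraph{Overview of the paper.}
Section~\ref{sec:cubes} fixes notation, and Section~\ref{sec:outmaps}
describes the outmaps of PUSOs. Section~\ref{sec:wick} establishes the
correspondence with Wick functions, from which
Section~\ref{sec:counting} derives the bounds. These sections replace
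the theoretical part of the original proof. Section~\ref{sec:six}
replaces the computer enumeration and is only needed for the constant
$1.777128$. Section~\ref{sec:conclusion} states what remains open.

\section{Cubes and Orientations}\label{sec:cubes}

Let $n\geq 2$ and $[n]=\{1,\ldots,n\}$. We write $\oplus$ for
symmetric difference and $S\oplus i$ for $S\oplus\{i\}$. A set is
\emph{even} or \emph{odd} according to its size. Logarithms are to
base $2$.

The vertices of the $n$-cube are the vectors $x\in\{\pm1\}^n$, and a
face is obtained by fixing some coordinates. The vertices $x$ and $-x$
are \emph{antipodal}. Any two non-antipodal vertices lie in a common
proper face. The \emph{outmap} of an orientation sends $x$ to the set
$\phi(x)\subseteq[n]$ of coordinates along which edges leave $x$.

\begin{definition}[PUSO~\cite{BG}]
  An orientation of the $n$-cube is a \emph{PUSO} if each proper face
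  has exactly one sink, while the cube itself does not. The number of
  PUSOs of the $n$-cube is denoted by $\puso(n)$.
\end{definition}

Given any map $\phi:\{\pm1\}^n\to 2^{[n]}$, we call two vertices $x,y$
\emph{separated} if $x(i)\neq y(i)$ for some
$i\in\phi(x)\oplus\phi(y)$. Thus $\phi$ is the outmap of an
orientation exactly if any two adjacent vertices are separated.

\begin{lemma}[{Szab\'o and Welzl~\cite[Lemma 2.3]{SW}}]\label{lem:sw}
  The map $\phi$ induces a USO on a given face if and only if any two
  distinct vertices of that face are separated.
\end{lemma}

\section{Outmaps of PUSOs}\label{sec:outmaps}

The following lemma collects what we need
from~\cite[Section~4]{BG}. The proof is a condensed form of the
arguments given there.

\begin{lemma}[PUSO characterization]\label{lem:char}
  A map $\phi:\{\pm1\}^n\to2^{[n]}$ is the outmap of a PUSO if and
  only if
  \begin{itemize}
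  \item[(i)] $x$ and $y$ are separated whenever $y\neq\pm x$, and
  \item[(ii)] $\phi(x)=\phi(-x)$ for all $x$.
  \end{itemize}
  In this case, $\phi$ maps the antipodal pairs bijectively onto
  either the odd or the even subsets of $[n]$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:sw}, condition (i) says that $\phi$ defines an
  orientation whose proper faces are USOs. Under (ii), sinks come in
  pairs, so the two conditions yield a PUSO.

  Conversely, a PUSO satisfies (i). Fix $x$. The map
  $y\mapsto\phi(y)\oplus\phi(x)$ has the same separated pairs as
  $\phi$, so by Lemma~\ref{lem:sw} it also defines a PUSO. This PUSO
  has the sink $x$ and therefore a second sink $y$. Then
  $\phi(y)=\phi(x)$, and (i) forces $y=-x$. This proves (ii).

  Now let $y\neq\pm x$ and $i\in[n]$. One of $y,-y$ agrees with $x$ in
  coordinate $i$. As it is separated from $x$, we have
  $\phi(x)\oplus\phi(y)\not\subseteq\{i\}$. So the image of $\phi$
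  consists of $2^{n-1}$ sets, no two of which differ in a single
  element. It therefore contains exactly one of $S$ and $S\oplus i$,
  for all $S$ and $i$, which makes it a parity class.
\end{proof}

We accordingly speak of PUSOs of odd and of even \emph{parity}.
Replacing each $\phi(x)$ by $\phi(x)\oplus\{1\}$ exchanges the two
kinds, so exactly half of all PUSOs have odd parity.

\section{Wick Functions}\label{sec:wick}

\begin{definition}[Wick function]\label{def:wick}
  A map $\chi$ from the even subsets of $[n]$ to $\{\pm1\}$ is a
  \emph{Wick function} if for any two distinct odd sets $S,T$, with
  $S\oplus T=\{i_1<\cdots<i_m\}$, the terms
  \begin{equation}\label{eq:wick}
    (-1)^\ell\,\chi(S\oplus i_\ell)\,\chi(T\oplus i_\ell),
    \qquad \ell=1,\ldots,m,
  \end{equation}
  are not all equal. The number of Wick functions is denoted by
  $\wick(n)$.
\end{definition}

Here $m$ is even. For $m=2$ the condition always holds, since
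$S\oplus i_1=T\oplus i_2$ and $S\oplus i_2=T\oplus i_1$. If $\chi$ is
a Wick function, then so are $-\chi$ and the \emph{translates}
$E\mapsto\chi(E\oplus F)$ by even sets $F$.

\begin{theorem}[PUSOs and Wick functions]\label{thm:wick}
  For $n\geq2$, $\puso(n)=\wick(n)$.
\end{theorem}

\begin{proof}
  It suffices to match the PUSOs of odd parity with the pairs
  $\pm\chi$ of Wick functions. Such a PUSO is specified by the
  antipodal pairs $\pm x_S=\phi^{-1}(S)$, one for each odd set $S$.
  Lemma~\ref{lem:char}~(i) asks that $x_S$ be separated from both
  $x_T$ and $-x_T$, which means that
  \begin{equation}\label{eq:both}
    x_S(i)\,x_T(i)\text{ takes both signs on }S\oplus T,
    \qquad\text{for all odd }S\neq T.
  \end{equation}
  Conversely, any $2^{n-1}$ pairs $\pm x_S$ satisfying (\ref{eq:both})
  are distinct. Hence they partition the cube and define a PUSO of odd
  parity, by Lemma~\ref{lem:char}.

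  Let $\sigma(S,i)=(-1)^{|S\cap[i]|}$. For any assignment $\chi$ of
  signs to the even sets, put
  \begin{equation}\label{eq:x}
    x^\chi_S(i)=\sigma(S,i)\,\chi(S\oplus i).
  \end{equation}
  Since $\sigma(S,i)\sigma(T,i)=\sigma(S\oplus T,i)$, the product
  $x^\chi_S(i_\ell)\,x^\chi_T(i_\ell)$ is the $\ell$-th term in
  (\ref{eq:wick}). So the pairs $\pm x^\chi_S$ satisfy (\ref{eq:both})
  if and only if $\chi$ is a Wick function. These pairs are the same
  for $\chi$ and $-\chi$. They determine all products
  $\chi(S\oplus i)\chi(S\oplus j)$, and hence $\chi$ up to sign.

  It remains to show that every family $(\pm x_S)$ satisfying
  (\ref{eq:both}) arises in this way. In the cube graph on $2^{[n]}$,
  label the edge from an odd set $S$ to $S\oplus i$ with
  $\sigma(S,i)x_S(i)$. A square of this graph has two odd corners $S$
  and $T=S\oplus\{i,j\}$. By (\ref{eq:both}), the product of its four
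  labels is
  \[
    \sigma(\{i,j\},i)\,\sigma(\{i,j\},j)\cdot
    x_S(i)x_T(i)\,x_S(j)x_T(j)=(-1)\cdot(-1)=1.
  \]
  Squares generate the cycle space of the cube graph, so the product
  $h(U)$ of the labels along a path from $\emptyset$ to $U$ depends
  only on $U$. Thus $\sigma(S,i)x_S(i)=h(S)h(S\oplus i)$. If $\chi$ is
  the restriction of $h$ to the even sets, this reads
  $x_S=h(S)\,x^\chi_S$.
\end{proof}

The last step is the standard argument that all odd dashings of a cube
are equivalent under vertex switches; see for example~\cite{DIL}.

\section{Counting PUSOs}\label{sec:counting}

We can now prove the theorem of Bosshard and G\"artner. They state
part (iii) for $n=2^k$, $k\geq2$; the extension to all $n$ costs
nothing.

\begin{theorem}[Counting PUSOs]\label{thm:count}\mbox{}
  \begin{itemize}
  \item[(i)] $\puso(n)\leq 2^{2^{n-1}}$ for all $n\geq2$.
  \item[(ii)] $\puso(n)<1.777128^{2^{n-1}}$ for all $n\geq6$.
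  \item[(iii)] $\puso(n)\geq 2^{2^{n-1-\lceil\log n\rceil}+1}$ for all
    $n\geq2$.
  \end{itemize}
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:wick}, we may count Wick functions. Part (i)
  holds because there are $2^{n-1}$ even sets.

  For (iii), let $k=\lceil\log n\rceil$ and label the elements of
  $[n]$ with distinct vectors of $\mathbb{F}_2^k$. Let $\mathcal{C}$
  consist of the even sets whose labels sum to zero (for $n=2^k$, this
  is the extended Hamming code). Then $|\mathcal{C}|\geq2^{n-1-k}$,
  and no two members of $\mathcal{C}$ differ in exactly two elements.
  We claim that \emph{every} $\chi$ that is constant outside of
  $\mathcal{C}$ is a Wick function; there are $2^{|\mathcal{C}|+1}$
  such maps. Indeed, $\mathcal{C}$ contains at most one of the sets
  $S\oplus i_\ell$ and at most one of the sets $T\oplus i_\ell$. So
  (\ref{eq:wick}) differs from the alternating sequence $(-1)^\ell$ in
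  at most two places, and is not constant if $m\geq6$. If $m=4$, then
  $S\oplus i_\ell$ and $T\oplus i_{\ell'}$ differ in exactly two
  elements for $\ell\neq\ell'$. So at most one place is affected, and
  again the sequence is not constant.

  For (ii), observe that a Wick function $\chi$ on $[n]$ is determined
  by the two Wick functions $E\mapsto\chi(E)$ and
  $E\mapsto\chi(E\oplus\{1,n\})$ on $[n-1]$. Hence
  $\wick(n)\leq\wick(n-1)^2$, and (ii) follows by induction from the
  next lemma.
\end{proof}

\begin{lemma}\label{lem:six}
  $\wick(6)\leq 97{,}776{,}128<1.777128^{32}$.
\end{lemma}

This base case is the point at which~\cite{BG} relies on a computer.
That enumeration gives the exact value $88{,}150{,}528$, which we
neither use nor reprove.

\section{Wick Functions in Dimension Six}\label{sec:six}

The values of $\chi$ on the $2$-subsets and on the $4$-subsets of
$[6]$ form two tournaments. To prove Lemma~\ref{lem:six}, we show that
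the first is of one of five types, and we bound the number of choices
for the second.

\paragraph{Tournaments.}
We begin with some standard facts (see~\cite{BC,BBLZ}) and their
proofs. A tournament is a skew-symmetric matrix $A$ with entries
$\pm1$ off the diagonal, where $A_{ij}=1$ means $i\to j$.
\emph{Switching} a vertex set reverses all arcs between it and its
complement. On $m$ vertices, each switching class has $2^{m-1}$
members, and a given vertex is a source in exactly one of them. A set
$Q=\{a<b<c<d\}$ is a \emph{diamond} if the Pfaffian
\[
  \Pf(A_Q)=A_{ab}A_{cd}-A_{ac}A_{bd}+A_{ad}A_{bc}
\]
is $\pm3$ rather than $\pm1$. This property is invariant under
switching and relabeling. The four tournaments on four vertices have
$0,1,1,2$ directed triangles, and by inspection, the diamonds are
those with exactly one. In particular, the diamonds through a source
correspond to the directed triangles among the other vertices.
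Switching so that there is a source, we get two consequences.
\begin{itemize}
\item A tournament is diamond-free if and only if it can be switched
  to a transitive one. There are $2^{m-1}(m-1)!$ such tournaments,
  that is, $384$ for $m=5$ and $3840$ for $m=6$.
\item Any five vertices contain either no diamond or exactly two.
\end{itemize}

Now let $A$ be a tournament on $[6]$, and let $\Delta$ be the graph of
all pairs $jk$ whose complement is a diamond. We call $j$ a \emph{hub}
if $A-j$ is diamond-free. Hubs are isolated in $\Delta$, and all other
vertices have degree $2$. For each hub $j$, we fix a transitive
switching of $A-j$ and read its order cyclically; this is the
\emph{cyclic order at $j$}.

The Pfaffian of $A$ is a sum of $15$ signs, hence nonzero. By the
cofactor formula for Pfaffians, the skew-symmetric matrix
$P=\Pf(A)A^{-1}$ has entries
$P_{jk}=(-1)^{j+k}\Pf(A_{[6]\setminus\{j,k\}})$ for $j<k$. So
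$|P_{jk}|$ is $3$ for $jk\in\Delta$ and $1$ for the other pairs, and
\begin{equation}\label{eq:zero}
  \sum_{k\neq i,j}A_{ik}P_{jk}=0,\qquad i\neq j.
\end{equation}

\paragraph{From Wick functions to graphs.}
Call a pair $(A,B)$ of tournaments on $[6]$ \emph{compatible} if for
all $i\neq j$, the four products $A_{ik}B_{jk}$, $k\neq i,j$, are not
all equal. This condition is symmetric in $A$ and $B$, and invariant
under switching or relabeling both. Call the pair \emph{positive} if
$B_{jk}P_{jk}>0$ for all $jk\in\Delta$. Let $N$ be the number of
positive compatible pairs, $N_1$ the number of compatible pairs with
$A$ diamond-free, and $N_2$ the number of compatible pairs with both
$A$ and $B$ diamond-free.

\begin{lemma}\label{lem:pairs}
  $\wick(6)\leq 2N+N_1+N_2$.
\end{lemma}

\begin{proof}
  Given a Wick function $\chi$, define $A_{jk}=\chi(\{j,k\})$ and
  $B_{jk}=(-1)^{j+k}\chi([6]\setminus\{j,k\})$ for $j<k$. For
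  $S=\{i\}$ and $T=[6]\setminus\{j\}$ with $i\neq j$, the terms
  (\ref{eq:wick}) are $(-1)^jA_{ik}B_{jk}$, so $(A,B)$ is compatible.
  For a $4$-set $Q$ with least element $a$, and $S=\{a\}$,
  $T=Q\setminus\{a\}$, they are $-\chi(\emptyset)\chi(Q)$ and the
  three summands of $\Pf(A_Q)$. Therefore
  \begin{equation}\label{eq:diamond}
    \chi(\emptyset)\chi(Q)=\sign\Pf(A_Q)
    \qquad\text{for every diamond $Q$ of $A$}.
  \end{equation}
  Half of all Wick functions have $\chi(\emptyset)=1$. For these,
  $(A,B)$ is positive by (\ref{eq:diamond}) and determines all values
  except $\chi([6])$. If $B$ has a diamond, this value is determined
  as well: apply (\ref{eq:diamond}) to the translate of $\chi$ by
  $[6]$, whose first tournament is a switching of $B$. Hence
  $\wick(6)\leq2(N+N')$, where $N'$ counts the positive compatible
  pairs with $B$ diamond-free. If $A$ has a diamond, at most one of
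  $(A,B)$ and $(A,-B)$ is positive. By the symmetry of compatibility,
  $N'\leq N_2+(N_1-N_2)/2$.
\end{proof}

Call a graph on $[6]$ \emph{admissible} for $A$ if it shares no edge
with $\Delta$, every non-hub has degree at most $2$, and the neighbors
of every hub form an interval (possibly empty or full) in the cyclic
order at that hub.

\begin{lemma}\label{lem:graph}
  If $(A,B)$ is positive and compatible, then the graph
  $G=\{jk:B_{jk}P_{jk}<0\}$ is admissible for $A$. Moreover, $A$ and
  $G$ determine $B$.
\end{lemma}

\begin{proof}
  The last statement is clear, and positivity says that $G$ avoids
  $\Delta$. Compatibility says that negating the terms of
  (\ref{eq:zero}) with $jk\in G$ never makes all four signs equal.

  If $j$ is not a hub, choose $i$ with $ij\in\Delta$. Then the terms
  are $\pm(3,-1,-1,-1)$ in some order, so $G$ cannot contain all three
  edges at $j$ outside of $\Delta$.

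  Let $j$ be a hub. Switching and relabeling $A$ only permutes the
  terms of (\ref{eq:zero}) and multiplies them by a common sign, so to
  compute them, we may assume that $A-j$ is transitive. Its kernel is
  then spanned by $(1,-1,1,-1,1)$ and contains $(P_{jk})_{k\neq j}$.
  Hence, for every $i$, the four terms alternate in sign along the
  order at $j$. So no four vertices are alternately neighbors and
  non-neighbors of $j$, which means that the neighbors form an
  interval.
\end{proof}

\paragraph{Counting the graphs.}
The next lemma bounds $N$ and $N_1$.

\begin{lemma}\label{lem:table}
  The $1024$ switching classes of tournaments on $[6]$ are distributed
  as follows.
  \[
  \begin{array}{l|ccccc}
    \text{number of hubs} & 6&3&2&1&0\\ \hline
    \text{number of classes} & 120&240&360&144&160\\
    \text{admissible graphs, at most} & 4802&965&689&393&320
  \end{array}
  \]
\end{lemma}

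\begin{proof}
  Suppose that $A$ has a hub $z$, and switch so that $z$ is a source.
  The following table lists four candidates for $A-z$. Within a
  comma-separated group, arcs go from left to right. The edges of
  $\Delta$ are the complements of the directed triangles in $A-z$.
  \[
  \begin{array}{l|c|l|l}
    A-z & \text{copies} & \Delta & \text{cyclic orders}\\ \hline
    \text{transitive} & 120 & \text{empty} & \text{induced by $A$}\\ \hline
    p,q,r\to y\to x\to p,q,r & 120 & pq,\ qr,\ pr & x:(p,q,r,y,z)\\
      &&& y:(p,q,r,z,x)\\
      &&& z:(p,q,r,x,y)\\ \hline
    p,p'\to q,q'\to y\to p,p' & 120 & pq,\ pq', & y:(z,p,p',q,q')\\
      && p'q,\ p'q' & z:(p,p',y,q,q')\\ \hline
    i\to i+1,\,i+2\quad(i\in\mathbb{Z}_5) & 24 & \text{all }\{i,i+2\}
      & z:(0,3,1,4,2)
  \end{array}
  \]
  The candidates become transitive upon switching $\emptyset$,
  $\{x\}$, $\{y\}$ and $\{3,4\}$, respectively. They are pairwise
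  non-isomorphic and have $384$ labeled copies in total, so they are
  all the diamond-free tournaments on five vertices. By double
  counting pairs of a class and a hub, a row with $t$ copies and $h$
  hubs accounts for $6t/h$ classes. The remaining $160$ classes have
  no hub.

  We now count admissible graphs, writing neighborhoods as
  $0/1$-words. A cyclic order on five elements has $22$ intervals.

  \smallskip\noindent\emph{No hub.}
  The nine edges outside of $\Delta$ form a cubic graph, and no vertex
  may keep all three of its edges. Bonferroni's inequality gives the
  bound $2^9-6\cdot2^6+9\cdot2^4+6\cdot2^3=320$.

  \smallskip\noindent\emph{One hub.}
  After choosing the neighbors of $z$, we choose edges of the cycle
  $0,1,2,3,4$ so that no neighbor of $z$ gets two. Paths with $2,3,5$
  edges have $3,5,13$ matchings, and the $5$-cycle has $11$. For
  intervals of size $0,\ldots,5$, the numbers of choices are therefore
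  $2^5$, $3\cdot2^3$, $3\cdot3\cdot2$, $5\cdot3$, $13$ and $11$. The
  total is $32+5(24+18+15+13)+11=393$.

  \smallskip\noindent\emph{Two hubs.}
  There are $2\cdot11^2=242$ ways to choose the edges at $y$ and $z$.
  Each leaves $u\in\{1,2\}$ options for $pp'$ and $v\in\{1,2\}$
  options for $qq'$. The symmetry $(y\,z)(p\,q)(p'\,q')$ and the
  Cauchy--Schwarz inequality give $\sum uv\leq\sum u^2$. We have $u=2$
  exactly if the neighborhoods of $y$ and $z$ are disjoint on
  $\{p,p'\}$. The numbers of intervals that read $00,10,01,11$ on
  $(p,p')$ are as follows.
  \[
  \begin{array}{l|c|c|l}
    &\text{at }z&\text{at }y&\text{disjoint combinations}\\ \hline
    yz\notin G&4,3,1,3&4,1,3,3&4\cdot11+3\cdot7+1\cdot5+3\cdot4=82\\
    yz\in G&3,1,3,4&3,3,1,4&3\cdot11+1\cdot4+3\cdot6+4\cdot3=67
  \end{array}
  \]
  So $\sum u^2=242+3(82+67)=689$.

  \smallskip\noindent\emph{Three hubs.}
  The word at a hub is $(U,t,t')$, where $U$ records its neighbors
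  among $p,q,r$. It is an interval if and only if $U\neq101$ for
  $tt'=00$, $U\neq010$ for $tt'=11$, $U$ is nonincreasing for
  $tt'=01$, and $U$ is nondecreasing for $tt'=10$. For
  $R\subseteq\{p,q,r\}$, let $M_R(t,t')$ count these $U$ subject to
  $U\supseteq R$. If we ignore the degree condition, there are
  $\tr M_R^3$ graphs in which all of $R$ is joined to all three hubs.
  Up to transposition, the matrices are as follows.
  \[
  \renewcommand{\arraystretch}{1.3}
  \begin{array}{c|cccccc}
    R&\emptyset&p\text{ or }r&q&pq\text{ or }qr&pr&pqr\\ \hline
    M_R&\mat7447&\mat3314&\mat4223&\mat2212&\mat1112&\mat1111\\
    \tr M_R^3&1358&154&175&40&18&8
  \end{array}
  \]
  Inclusion--exclusion yields $1358-2\cdot154-175+2\cdot40+18-8=965$.

  \smallskip\noindent\emph{Six hubs.}
  Label the vertices by $\mathbb{Z}_6$ in cyclic order. Given the set
  $X$ of edges between even and odd vertices, let $u(X)$ count the
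  choices of edges among the even vertices that give each even vertex
  an interval. Define $v(X)$ likewise for the odd vertices. By
  rotational symmetry, we again have $\sum uv\leq\sum u^2$.

  The word at $j$ is $(s,t,l,t',s')$, where $t,t'$ record the edges to
  $j+2,j-2$, and $s,l,s'$ belong to $X$. It is an interval if and only
  if $sls'\in I_{tt'}$, where
  \begin{align*}
    I_{00}&=\{000,001,100,101,010\}, & I_{01}&=\{sls':s\leq s'\},\\
    I_{11}&=\{111,110,011,010,101\}, & I_{10}&=\{sls':s\geq s'\}.
  \end{align*}
  Now $\sum u^2$ counts the sets $X$ together with two valid choices
  on the even triangle. The two choices put two bits on each side of
  this triangle. Each potential edge of $X$ has exactly one even end,
  so $\sum u^2=\tr K^3$, where $K(ab,cd)=|I_{ac}\cap I_{bd}|$. In the
  order $00,11,01,10$,
  \[
    K=\begin{pmatrix}5&6&4&4\\6&5&4&4\\4&4&2&4\\4&4&4&2\end{pmatrix},
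    \qquad \tr K^3=2\cdot1561+2\cdot840=4802. \qedhere
  \]
\end{proof}

One more inclusion--exclusion takes care of $N_2$.

\begin{lemma}\label{lem:both}
  $N_2\leq3840\cdot1266$.
\end{lemma}

\begin{proof}
  We fix a diamond-free $A$ and count the compatible diamond-free $B$.
  We may assume that $A$ is transitive with order $1,\ldots,6$. A
  transitive tournament stays transitive exactly if we switch an
  initial or final segment of its order. Also, two transitive
  tournaments are never compatible: let $i$ be the source of the first
  and $j\neq i$ the source or sink of the second. So for no
  $i\in\{0,\ldots,5\}$ does switching $[i]$ make $B$ transitive.

  Let $I\subseteq\{0,\ldots,5\}$ have $k\geq1$ elements, with cyclic
  gaps $g_1,\ldots,g_k$. We count the $B$ that become transitive for
  all $i\in I$. For $k=1$, there are $720$. For $k\geq2$, first switch
  $[i_0]$, where $i_0=\min I$. In the resulting order, the nested sets
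  $[i]\setminus[i_0]$, $i\in I$, must be all initial or all final
  segments, which leaves $2g_1!\cdots g_k!$ orders. For
  $k=2,\ldots,6$, the sums of $g_1!\cdots g_k!$ over all $I$ are
  \begin{gather*}
    6\cdot120+6\cdot48+3\cdot36=1116,\qquad
    6\cdot24+12\cdot12+2\cdot8=304,\\
    6\cdot6+9\cdot4=72,\qquad 6\cdot2=12,\qquad 1.
  \end{gather*}
  So at most $3840-6\cdot720+2(1116-304+72-12+1)=1266$ tournaments $B$
  remain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:six}]
  A switching class has $32$ members, so Lemmas~\ref{lem:graph}
  and~\ref{lem:table} give
  \begin{align*}
    N&\leq32\,(120\cdot4802+240\cdot965+360\cdot689+144\cdot393+160\cdot320)\\
     &=32\cdot1{,}163{,}672.
  \end{align*}
  They also give $N_1\leq3840\cdot4802$, since every pair with $A$
  diamond-free is positive. By Lemmas~\ref{lem:pairs}
  and~\ref{lem:both},
  \[
    \wick(6)\leq64\cdot1{,}163{,}672+3840\,(4802+1266)=97{,}776{,}128.
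  \]
  Squaring $1.777128$ five times produces numbers that exceed $3.158$,
  $9.9729$, $99.45$, $9890$ and $97{,}800{,}000$, in this order.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that a PUSO of odd parity is a Wick function up to sign,
with formula (\ref{eq:x}) as the dictionary, and we have derived all
three bounds of Bosshard and G\"artner from this description.

Their question about the growth of $\log\puso(n)$, which lies between
$\Omega(2^n/n)$ and $O(2^n)$, is not settled here. By
Theorem~\ref{thm:wick}, it is equivalent to the same question for the
oriented even $\Delta$-matroids in which every even set is a basis. It
would be interesting to know whether the methods developed for
counting matroids can close the gap.

\end{document}
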